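# Stable Sets of Large Symmetric Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable sets are the solution concept that von Neumann and Morgenstern proposed for cooperative games. Lucas showed that they may fail to exist, and it is not known whether they always exist in *symmetric* games, where the worth of a coalition depends only on its size. We prove that they do whenever the number of players is large relative to the efficient coalition size. Specifically, if worth per member is maximized by coalitions of size $k$, then every superadditive symmetric game with at least $(2k)^{17}$ players has a stable set. The worths of the other coalitions are arbitrary, and the core may be empty. Our stable set is explicit: up to permutations, it consists of at most $2k$ points and segments. It follows that every large enough economy of identical agents who cooperate in groups of bounded size has a stable set. With ten types of agents, this can fail however many agents of each type there are.

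## 1 Introduction

The *stable set* is the original solution concept of cooperative game theory (von Neumann and Morgenstern 1944). Lucas (1968; 1969) found a ten-player game with no stable set, and Lucas and Rabie (1982) found such a game with an empty core. Existence must therefore be studied class by class. It is known, for example, for convex games (Shapley 1971) and assignment games (Núñez and Rafels 2013). See Lucas (1992) for a survey.

In a *symmetric game*, the worth of a coalition depends only on its size. The counterexamples above give different roles to different players, and to our knowledge it is open whether every symmetric game has a stable set. Bott (1953) solved the symmetric majority games. The quota solutions of Shapley (1953) deal with the case in which pairs are the most productive coalitions. Muto (1978; 1982) and Chang (1986) studied symmetric and discriminatory stable sets of $(n,k)$ games, which are built around one productive coalition size. Biswas, Ravindran, and Parthasarathy (2000) studied when the core of a symmetric game is itself stable.

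The work closest to ours is by Hart (1973). He considers economies in which any $k$ agents produce one unit and fewer agents produce nothing. He shows that, in a symmetric stable set, the $n-k+1$ highest payoffs are always equal. He also gives conditions for the existence of a stable set in which the other $k-1$ payoffs are equal too. Such a set is a union of segments, along which $k-1$ players lose and everyone else gains. This construction breaks down when smaller groups are productive, because at some point a few of the losers can object on their own. We know of no existence theorem that allows arbitrary worths below an arbitrary efficient size.

**Our contributions.** We prove that a superadditive symmetric game has a stable set whenever $n\ge(2k)^{17}$, where $k$ is the smallest size that maximizes worth per member. The bound does not depend on the worths. In these games the core is empty or a single point. We build the stable set in stages, ordered by the payoff of the poorest player. Some stages add a segment of Hart's type. The others add the permutations of one imputation, which dominate a whole range of other imputations and let us skip the payoffs at which segments would conflict.

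This settles existence for large economies of identical agents with groups of bounded size. We also show that the statement is false with ten types of agents. We do not settle the question for all symmetric games: it remains open when $k$ is large relative to $n$.

## 2 Preliminaries

A *game* consists of a set $N$ of $n$ players and a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. We write $x(S)=\sum_{i\in S}x_i$. An *imputation* is a vector $x\in\mathbb R^N$ with $x(N)=v(N)$ and $x_i\ge v(\{i\})$ for all $i$. A nonempty coalition $S$ is *effective* for $x$ if $x(S)\le v(S)$. We say that $x$ *dominates* $y$ via $S$ if $S$ is effective for $x$ and $x_i>y_i$ for all $i\in S$. A set dominates $y$ if one of its elements does. The *core* consists of the imputations with $x(S)\ge v(S)$ for all $S$. These are undominated.

**Definition 1.** A set $V$ of imputations is *internally stable* if it dominates none of its elements. It is a *stable set* if, in addition, it dominates every imputation outside $V$.

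A game is *symmetric* if $v(S)=f(|S|)$ for some function $f$. It is then *superadditive* if $f(s+t)\ge f(s)+f(t)$ whenever $s+t\le n$. Its *efficient scale* is the smallest $k\in\{1,\dots,n\}$ that maximizes $f(k)/k$. If $k=1$, a superadditive game has a single imputation, which forms a stable set. From now on we assume $k\ge2$.

Let $q=f(k)/k$, and define the *waste* of size $s$ by $w(s)=sq-f(s)$. Then $w\ge0$, $w(k)=0$, and $w(s)>0$ for $1\le s<k$. Put $c=w(1)$. Splitting $N$ into groups of size $k$ and singletons shows that $w(n)\le(k-1)c$.

We measure payoffs relative to $q$, and we let the number of players and the total vary. For $\delta\ge0$, let $\Gamma(m,\delta)$ be the following model with $m$ players:

- its imputations are the vectors $x\in\mathbb R^m$ with $x_i\ge-c$ for all $i$ and $\sum_i x_i=-\delta$;
- a coalition $S$ is effective for $x$ if $1\le|S|\le k$ and $x(S)\le-w(|S|)$.

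Subtracting $q$ from every payoff turns the original game into $\Gamma(n,w(n))$ and preserves domination. Indeed, an effective coalition with more than $k$ members has a nonpositive total, so its $k$ poorest members also form an effective coalition.

We write $y_{(1)}\le\dots\le y_{(m)}$ for the sorted coordinates of $y$, and we call $-y_{(1)}$ the *depth* of $y$. We denote by $[a^i,b^j,g^*]$ the vector with $i$ coordinates equal to $a$, then $j$ equal to $b$, and the rest equal to $g$. The set of all permutations of $X$ is $\langle X\rangle$. A set is *symmetric* if it is closed under permutations.

We will often use the following fact. Suppose that a point of a symmetric set $V$ has $s\le k$ coordinates $a_1\le\dots\le a_s$ with sum at most $-w(s)$. Then $V$ dominates every $y$ such that $y_{(i)}<a_i$ for all $i\le s$.

## 3 Definition of Stages

In this section, we define the partial solutions from which our stable sets are built. Here and in Section 5, we work in $\Gamma(m,\delta)$ with
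$$L=2k,\qquad \varepsilon=L^{-3},\qquad m\ge L^{17}/2,\qquad 0\le\delta<c .$$

First, we record which sizes can be effective at a given depth. For a *level* $\tau\in[0,c]$, let
$$\sigma(\tau)=\min\{s\ge1: w(s)\le s\tau\}.$$
A coalition with fewer than $\sigma(\tau)$ members, each receiving at least $-\tau$, is not effective. The function $\sigma$ is nonincreasing and right-continuous, with $\sigma(0)=k$, $\sigma\ge2$ on $[0,c)$, and $\sigma(c)=1$.

A level $t>0$ is *critical* if $\sigma(u)>\sigma(t)$ for all $u<t$. For $\tau<c$, let $\tau^+$ be the smallest critical level greater than $\tau$. Since $\sigma$ is constant on $[\tau,\tau^+)$, we have
$$w(s)\ge s\,\tau^+\quad\text{for all } s<\sigma(\tau). \tag{1}$$

Our construction stops at two kinds of levels. At a regular level, the relevant comparisons between wastes and multiples of $\tau$ hold with a margin. At an isolated level, the next critical level is far away.

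**Definition 2.** Let $0<\tau<c$ and $r=\sigma(\tau)-1$. For $1\le j\le r$, let
$$s_j=\min\{s>r: w(s)\le j\tau\},$$
so that $r<s_r\le\dots\le s_1\le k$. The level $\tau$ is *regular* if $s_r>r+1$ and, for every $j\le r$,
$$w(s_j)\le(j-\varepsilon)\tau\qquad\text{and}\qquad w(s)\ge(j+\varepsilon)\tau\ \text{ for } r<s<s_j .$$
It is *isolated* if $w(\sigma(\tau))\le\tau/2$ and $\tau^+\ge L\tau$.

Such levels are never far apart, whatever the wastes are.

**Lemma 1.**

(a) *If $t$ is critical and $2t<c$, then $[t,2t]$ contains a regular level.*

(b) *If $u>0$ and $2L^2u<c$, then $[u,2L^2u]$ contains a regular or isolated level.*

(c) *If $\tau$ is regular and $0\le\rho\le\tau/k$, then $\sigma(\rho)>\sigma(\tau)$.*

Proofs not given in the text are in the Appendix.

A stage solves the game restricted to the imputations of depth at most $\tau$. It also has a distinguished point in which almost everybody receives the highest payoff used so far.

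**Definition 3.** A *$\tau$-stage* is a triple $(V,X,g)$ such that:

(i) $V$ is a symmetric set of imputations, all of whose coordinates lie in $[-\tau,g]$;

(ii) $V$ is internally stable and dominates every imputation of depth at most $\tau$ outside $V$;

(iii) $X\in V$ has a coordinate equal to $-\tau$ and at least $m-k+1$ coordinates equal to $g$.

In a $c$-stage, $V$ is a stable set. Consider any imputation with coordinates in $[-\tau,g]$, at least $m-k+1$ of which equal $g$. Summing its coordinates gives
$$-\delta/m\le g\le L\tau/m. \tag{2}$$

Two kinds of stages will arise.

**Definition 4.** Let $(V,X,g)$ be a $\tau$-stage with $0<\tau<c$.

(i) It is *flat* if, for some $\kappa$ with $\sigma(\tau)<\kappa\le k$, we have $X=[(-\tau)^{\kappa-1},g^*]$, $w(\kappa)\le\tau/2$, and $w(s)\ge s\tau$ for all $s<\kappa$.

(ii) It is *sharp* if $\tau$ is regular, $X$ has at least $\sigma(\tau)$ coordinates equal to $-\tau$, $g>-\varepsilon\tau/k$, and every coordinate of every point of $V$ either equals $-\tau$ or exceeds $-\varepsilon\tau/k$.

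The level of a flat stage is also regular, with $s_1=\dots=s_r=\kappa$. This is because $w(s)\ge(r+1)\tau$ for $r<s<\kappa$, while $w(\kappa)\le\tau/2$. In both kinds of stage, $X$ has at least $r+1$ coordinates equal to $-\tau$.

## 4 Family of Stable Sets for Large Symmetric Games

We now state our main result. Its proof is in Section 6.

**Theorem 1.** *Every superadditive symmetric game with efficient scale $k$ and $n\ge(2k)^{17}$ players has a stable set. The set can be chosen so that at most $k$ players receive fixed payoffs, while the payoffs of the others range over all permutations of at most $2k$ points and segments. If the core is nonempty, the set can be chosen symmetric.*

Suppose that identical agents can work in groups of at most $K$, with arbitrary worths, and that every coalition splits optimally into such groups. This is the one-type case of the partitioning games of Kaneko and Wooders (1982). The resulting game is symmetric and superadditive, and its efficient scale is at most $K$.

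**Corollary 1.** *Every partitioning game with identical agents, groups of size at most $K$, and at least $(2K)^{17}$ agents has a stable set.*

The assumption that agents are identical cannot be replaced by the assumption that each agent has many identical copies. Given a game $v$, its *$p$-fold replica* has $p$ agents of each type $i\in N$. A group of agents of distinct types has the worth that $v$ gives to its set of types, and every coalition splits optimally into such groups.

**Observation 1.** *There is a ten-player game none of whose replicas has a stable set.*

*Proof.* We use the following properties of the game of Lucas (1968; 1969).

- It has no stable set.
- Singletons have worth $0$, the pairs $\{1,2\},\{3,4\},\dots,\{9,10\}$ have worth $1$, and $v(N)=5$.
- Its core contains $(1,0,1,0,\dots,1,0)$ and the five vectors obtained by exchanging the payoffs within one of these pairs.

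By convexity, every division of $1$ within a pair occurs in the core.

For an imputation $x$ of $v$, let $\hat x$ give $x_i$ to every agent of type $i$. If $x$ is in the core, then $\hat x$ gives each coalition of the replica at least its worth. Hence the grand coalition of the replica has worth $5p$, and $\hat x$ lies in every stable set $V$ of the replica.

Suppose that such a $V$ exists, and let $y\in V$. For each of the five pairs, the lowest payoffs of its two types sum to at least $1$, since otherwise some $\hat x$ with $x$ in the core would dominate $y$. As the total is $5p$, all agents of a type receive the same payoff. Thus $V=\{\hat x:x\in V_0\}$ for some set $V_0$.

Every effective coalition of the replica contains a group of distinct types that receives at most its worth under $v$. So $\hat x$ dominates $\hat y$ exactly when $x$ dominates $y$. This makes $V_0$ a stable set of $v$, a contradiction. ∎

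A small example shows how our sets differ from those of Hart (1973). Let groups of sizes $1,2,3$ have worths $0,1,3$, and let $n$ be a large multiple of $3$. Then $q=1$, $w(1)=w(2)=1$, and $w(3)=0$. In relative payoffs, our stable set consists of the permutations of
$$\Big[(-u)^2,\big(\tfrac{2u}{n-2}\big)^*\Big]\quad\big(0\le u\le\tfrac12\big)\qquad\text{and}\qquad \Big[-1,\,-\tfrac12,\,\big(\tfrac{3}{2(n-2)}\big)^*\Big].$$
The segment must stop at $u=1/2$, where the two losers become effective. The last point deals with the remaining imputations of depth greater than $1/2$, through its player at $-1/2$ together with two of its best-paid players.

## 5 Extensions of Stages

We now give one way to start a stage and two ways to extend it. The first lemma says that the permutations of a suitable two-valued imputation already form a stage.

**Lemma 2 (Seed).** *Let $-c\le-\tau\le g\le0$ with $g>-c$, and let $\kappa=\sigma(-g)$. If $X=[(-\tau)^{\kappa-1},g^*]$ is an imputation, then $(\langle X\rangle,X,g)$ is a $\tau$-stage.*

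The second lemma follows a segment of Hart's type up to the next critical level. For $2\le\kappa\le k$, let
$$h_\kappa(u)=\frac{(\kappa-1)u-\delta}{m-\kappa+1},\qquad Z_\kappa(u)=[(-u)^{\kappa-1},h_\kappa(u)^*].$$
The coordinates of $Z_\kappa(u)$ sum to $-\delta$.

**Lemma 3 (Slide).** *Let $(V,X,g)$ be a $\tau$-stage and let $0\le\rho<c$. Put $\kappa=\sigma(\rho)$ and $t=\rho^+$, and define $t_0$ by $h_\kappa(t_0)=g$. Suppose that*
$$w(\kappa)\le\tau/2,\qquad \tau\le t_0\le t,\qquad\text{and either } g\ge0\text{ or }t_0=t .$$
*Let $V'$ be the union of $V$ and the sets $\langle Z_\kappa(u)\rangle$ for $t_0\le u\le t$. Then $(V',Z_\kappa(t),h_\kappa(t))$ is a $t$-stage, and it is flat if $t<c$.*

*The hypotheses hold with $\rho=\tau$ whenever $\tau$ is isolated, $g\ge0$, and $X$ has at least $\sigma(\tau)-1$ coordinates equal to $-\tau$.*

The third lemma is the main step. It passes from $\tau$ to a deeper level $\tau'$, across any number of critical levels, by adding the permutations of one imputation. This imputation leaves some players at the old level $-\tau$. Through these players, it can dominate imputations of depth greater than $\tau$ without dominating any point of the old stage.

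**Lemma 4 (Jump).** *Let $(V,X,g)$ be a $\tau$-stage, and let $\tau<\tau'\le\min\{c,L^{12}\tau\}$. Suppose that one of the following holds:*

(F) *the stage is flat, and $\tau'>\delta$ if $g<0$;*

(S) *the stage is sharp, $\tau'\ge k\tau$, and $\tau'>k\delta$ if $g<0$.*

*With $r$ and $s_j$ as in Definition 2, put*
$$b=s_r-1-r,\qquad \ell=\min\{b,r\},\qquad e=s_\ell-s_r,$$
$$Y=[(-\tau')^r,\,(-\tau)^b,\,g^e,\,(g')^*],$$
*where $g'$ makes the coordinates sum to $-\delta$. Then $(V\cup\langle Y\rangle,Y,g')$ is a $\tau'$-stage, and*
$$\max\{g,0\}<g'\le\varepsilon\tau/k. \tag{3}$$

## 6 Symmetric Games with Small Efficient Scale Have Stable Sets

In this section, we prove Theorem 1. We need two more lemmas.

The first shows that slides and jumps can be continued until the level $c$ is reached. Call a $\tau$-stage $(V,X,g)$ *admissible* if it is

- flat, with $\delta\le L^4\tau$ if $g<0$; or
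- sharp, with $k\tau\le c$, and with $\delta\le L^4\tau$ and $k\delta<c$ if $g<0$.

From an admissible $\tau$-stage, we run the following procedure.

1. If $c\le L^{12}\tau$, jump to $c$ and stop.
2. Otherwise, jump to a regular or isolated level $\tau'\in[L^5\tau,2L^7\tau]$.
3. If $\tau'$ is not regular, slide to $(\tau')^+$, and stop if this level is $c$.
4. Return to Step 1 with the new stage.

**Lemma 5.** *Under the assumptions of Section 3, the procedure produces a $c$-stage in at most $k-1$ rounds. Every level chosen in Step 2 is smaller than $2c/L^5$.*

*Proof.* The jump in Step 1 satisfies the hypotheses of Lemma 4, by admissibility and $\delta<c$.

In Step 2 we have $c>L^{12}\tau$. So $\tau'$ exists by Lemma 1(b), and $\tau'\le2L^7\tau<2c/L^5$. If $g<0$, then $\tau'\ge L^5\tau\ge L\delta>k\delta$. Thus Lemma 4 applies. The new point $Y$ has $\sigma(\tau)-1$ coordinates equal to $-\tau'$, and $g'>0$.

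Suppose that $\tau'$ is regular. By Lemma 1(c), $\sigma(\tau)-1\ge\sigma(\tau')$. Every coordinate of the new set other than $-\tau'$ is at least $-\tau>-\varepsilon\tau'/k$. So the new stage is sharp. It is admissible because $k\tau'\le c$ and $g'>0$.

Otherwise, $\tau'$ is isolated, and the last part of Lemma 3 applies. The slide ends at $c$, or at a flat stage with a positive highest payoff, which is admissible.

In either case, $\sigma$ decreases strictly during the round. Since $2\le\sigma(\tau)\le k$ at the start of each round, there are at most $k-1$ rounds. ∎

The second lemma is the classical device of discriminating against a player (von Neumann and Morgenstern 1944; Owen 1966).

**Lemma 6.** *Let $m>k$, $\delta'\ge0$, and $0\le a\le c$, and let $W$ be a stable set of $\Gamma(m-1,\delta')$. In $\Gamma(m,\delta'+a)$, the set $\{-a\}\times W$ is internally stable and dominates every imputation $y$ outside it with $y_1\ge-a$. In particular, it is a stable set if $a=c$.*

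*Proof of Theorem 1.* We need a stable set of $\Gamma(n,w(n))$. Since $w(n)\le(k-1)c$, we can use Lemma 6 to fix $\lfloor w(n)/c\rfloor\le k-1$ players at $-c$. It remains to solve $\Gamma(m,\delta)$, where $0\le\delta<c$ and $m-1\ge n-k\ge L^{17}/2$. For $\delta>0$, let
$$J=(\delta/L^4,\ \delta/L^2).$$

**Case 1: $\delta=0$.** By Lemma 2, the zero vector forms a $0$-stage. Lemma 3 applies with $\rho=t_0=0$ and $\kappa=k$. It gives either a $c$-stage or an admissible flat stage, which Lemma 5 completes.

**Case 2: $\delta>0$ and $J$ contains no critical level.** Let $\rho=\delta/L^4$, $\kappa=\sigma(\rho)$, and $t=\rho^+\ge\delta/L^2$. Put
$$t_0=\min\{t,\ \delta/(\kappa-1)\}\ge\delta/L^2,\qquad g=h_\kappa(t_0).$$
Then $-\delta/m\le g\le0$, and either $g=0$ or $t_0=t$. Since $-g\le\rho$, the size $\kappa_0=\sigma(-g)$ is at least $\kappa$. Define
$$\theta=\frac{\kappa-1}{\kappa_0-1}\in[1/k,1],\qquad \tau=\theta t_0+(1-\theta)(-g).$$
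We have $-g\le\tau\le t_0$, and the coordinates of $X=[(-\tau)^{\kappa_0-1},g^*]$ sum to
$$-(\kappa-1)t_0+(m-\kappa+1)g=-\delta .$$
So Lemma 2 gives a $\tau$-stage. Moreover, $\tau\ge t_0/k\ge2\delta/L^3$, while $w(\kappa)\le k\rho=\delta/(2L^3)$. Thus Lemma 3 extends it to a $t$-stage. If $t<c$, this stage is flat and $\delta\le L^2t$, so it is admissible and Lemma 5 completes it.

**Case 3: $J$ contains a critical level and $k\delta<c$.** By Lemma 1(a), there is a regular level $\tau\in(\delta/L^4,2\delta/L^2)$. For $2\le\kappa\le k$, let
$$\gamma_\kappa=-h_\kappa(\tau)=\tau-\frac{m\tau-\delta}{m-\kappa+1}.$$
Since $(k-1)\tau<\delta<m\tau$, these numbers lie in $(0,\delta/m)$ and decrease with $\kappa$. Hence $\kappa\mapsto\sigma(\gamma_\kappa)$ is a nondecreasing map from $\{2,\dots,k\}$ to itself, and it has a fixed point $\kappa$.

By Lemma 2, $X=Z_\kappa(\tau)$ gives a $\tau$-stage with $g=-\gamma_\kappa$. We have $\gamma_\kappa<L^4\tau/m<\varepsilon\tau/k$, and so $\kappa-1\ge\sigma(\tau)$ by Lemma 1(c). The stage is therefore sharp. It is admissible because $k\tau<\delta<c$, $\delta<L^4\tau$, and $k\delta<c$. Lemma 5 completes it.

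**Case 4: $J$ contains a critical level $t^*$ and $c\le k\delta$.** We charge the whole of $\delta$ to one player. Let $W$ be the stable set of $\Gamma(m-1,0)$ built as in Case 1. We claim that $V=\{-\delta\}\times W$ is a stable set of $\Gamma(m,\delta)$.

In the construction of $W$, every level chosen in Step 2 is smaller than $2c/L^5\le\delta/L^4<t^*$. Every slide starts from such a level or from $0$, so it ends at a level at most $t^*<c$. The construction therefore ends with a jump to $c$ from some level $\tau\le t^*$.

Let $Y\in W$ be the point added by this jump. It has $r=\sigma(\tau)-1$ coordinates equal to $-c$, and its highest payoff is $g'>0$. Its coordinates sum to $0$, so
$$-rc+(m-1-r)g'\ge0. \tag{4}$$
Also, $w(r+1)\le k\tau\le\delta/2$, and $rg'\le\varepsilon\tau\le\delta/2$ by (3). Thus player 1, who receives $-\delta$, forms an effective coalition with any $r$ players who receive $g'$.

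By Lemma 6, it suffices to dominate each imputation $y$ with $y_1<-\delta$. If fewer than $r$ other players received less than $g'$ in $y$, then by (4) the total of $y$ would be at least $-rc+(m-r)g'>0$, which is impossible. So $r$ other players receive less than $g'$, and $V$ dominates $y$ via these players and player 1. This proves the claim.

In all cases, at most $k$ players have fixed payoffs. Up to permutations, we use one seed, at most one initial segment, and at most two pieces per round, hence at most $2k$ pieces. Finally, if the core is nonempty, averaging its constraints over the coalitions of size $k$ gives $w(n)=0$. Then Case 1 applies with $m=n$, and the stable set is symmetric. ∎

## 7 Conclusions and Future Research

We showed that a superadditive symmetric game has a stable set once the number of players exceeds a fixed polynomial in its efficient scale. Large economies with groups of bounded size thus always have stable sets when agents are identical, and they need not have any when there are ten types.

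We did not optimize the exponent $17$. Our proof does need $n$ to be much larger than $k$, since it relies on the gain of each well-paid player being small compared with the losses of the poorest. The remaining symmetric games, including those in which the grand coalition is strictly the most efficient, require other ideas. It would also be interesting to find the smallest number of types for which existence can fail in arbitrarily large replicas.

## References

Biswas, A. K.; Ravindran, G.; and Parthasarathy, T. 2000. Stability and largeness of core for symmetric games. *International Journal of Game Theory* 29:11–22.

Bott, R. 1953. Symmetric solutions to majority games. In *Contributions to the Theory of Games II*. Princeton University Press.

Chang, C. 1986. Discriminatory stable sets for $(n,k)$ games. *Proceedings of the American Mathematical Society* 97:700–706.

Hart, S. 1973. Symmetric solutions of some production economies. *International Journal of Game Theory* 2:53–62.

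Kaneko, M., and Wooders, M. H. 1982. Cores of partitioning games. *Mathematical Social Sciences* 3:313–327.

Lucas, W. F. 1968. A game with no solution. *Bulletin of the American Mathematical Society* 74:237–239.

Lucas, W. F. 1969. The proof that a game may not have a solution. *Transactions of the American Mathematical Society* 137:219–229.

Lucas, W. F. 1992. Von Neumann–Morgenstern stable sets. In *Handbook of Game Theory with Economic Applications*, volume 1. Elsevier.

Lucas, W. F., and Rabie, M. 1982. Games with no solutions and empty cores. *Mathematics of Operations Research* 7(4).

Muto, S. 1978. Stable sets for symmetric, $n$-person cooperative games. Technical Report 387, School of Operations Research and Industrial Engineering, Cornell University.

Muto, S. 1982. On Hart production games. *Mathematics of Operations Research* 7(3).

Núñez, M., and Rafels, C. 2013. Von Neumann–Morgenstern solutions in the assignment market. *Journal of Economic Theory* 148:1282–1291.

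Owen, G. 1966. Discriminatory solutions of $n$-person games. *Proceedings of the American Mathematical Society* 17:653–657.

Shapley, L. S. 1953. Quota solutions of $n$-person games. In *Contributions to the Theory of Games II*. Princeton University Press.

Shapley, L. S. 1971. Cores of convex games. *International Journal of Game Theory* 1:11–26.

von Neumann, J., and Morgenstern, O. 1944. *Theory of Games and Economic Behavior*. Princeton University Press.

## Appendix

### Omitted Proofs

**Proof of Lemma 1.** (a) Let $I=[t,(1+1/k)t]$. For each pair $j,s\in\{1,\dots,k\}$, the levels $\tau\in I$ with $|w(s)-j\tau|<\varepsilon\tau$ lie in an interval of length at most $4\varepsilon t$. These intervals have total length at most $4k^2\varepsilon t=t/(2k)$, which is less than the length of $I$. Choose $\tau\in I$ outside all of them. Then the margin conditions in Definition 2 hold.

Let $r=\sigma(\tau)-1$. Since $t$ is critical and $r+1\le\sigma(t)$, we have $w(r+1)>(r+1)u$ for all $u<t$. As $r<k$,
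$$w(r+1)\ge(r+1)t>r(1+1/k)t\ge r\tau .$$
Hence $s_r>r+1$, and $\tau$ is regular.

(b) If $(u,L^2u)$ contains a critical level, apply (a). Otherwise, let $\tau=Lu$. Then $\sigma(\tau)=\sigma(u)$, so $w(\sigma(\tau))\le ku=\tau/2$. Also, $\tau^+\ge L^2u=L\tau$. So $\tau$ is isolated.

(c) Let $r=\sigma(\tau)-1\ge1$. Regularity gives
$$w(\sigma(\tau))>r\tau\ge k\rho\ge w(\sigma(\rho)).$$
Thus $\sigma(\rho)\ne\sigma(\tau)$, and the claim follows because $\sigma$ is nonincreasing. ∎

**Proof of Lemma 2.** Since $g>-c$, we have $2\le\kappa\le k$. So conditions (i) and (iii) of Definition 3 hold.

If one permutation of $X$ dominated another, the coalition would have at most $\kappa-1$ members, each receiving $g$. Such a coalition is not effective, because $\kappa=\sigma(-g)$.

Let $y$ be an imputation of depth at most $\tau$ that $\langle X\rangle$ does not dominate. Any $\kappa$ players who receive $g$ form an effective coalition, so $y_{(\kappa)}\ge g$. Hence the sorted vector $y$ is at least $X$ in every coordinate. The totals are equal, so $y\in\langle X\rangle$. ∎

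**Proof of Lemma 3.** Write $h=h_\kappa$ and $Z=Z_\kappa$. For $t_0\le u\le t$, we have $h(u)\ge g\ge-\tau\ge-u\ge-c$. So each $Z(u)$ is an imputation, and conditions (i) and (iii) of Definition 3 hold.

*Internal stability.* First, suppose that a permutation of $Z(u)$ is dominated by a point of $V$, or by a permutation of $Z(u')$ with $u'\le u$. No coordinate of the dominating point exceeds $h(u)$. So the coalition has $s<\kappa$ members, and each receives more than $-u\ge-t$. By (1), it is not effective.

Next, suppose that a permutation of $Z(u)$ dominates a point of $V$, or a permutation of $Z(u')$ with $t_0\le u'<u$. The dominated point has depth at most $u$, so every member of the coalition receives $h(u)$. If $u>t_0$, then $h(u)>g\ge0$, and the coalition is not effective. If $u=t_0$, then the dominated point is in $V$ and $h(u)=g$. A permutation of $X$ then dominates it as well, contradicting the internal stability of $V$.

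*Domination of the other imputations.* Those of depth at most $\tau$ are handled by $V$. Let $y$ have depth $u\in(\tau,t]$, and suppose that $V'$ does not dominate it. By (2),
$$-\tau+(\kappa-1)g\le-\tau/2\le-w(\kappa).$$
Using these coordinates of $X$, we obtain $y_{(\kappa)}\ge g$. The same argument with $Z(u')$ gives $y_{(\kappa)}\ge h(u')$ for every $u'\in[t_0,u)$.

Let $\bar u=\max\{u,t_0\}$. By continuity, $y_{(\kappa)}\ge h(\bar u)$. So the sorted vector $y$ is at least $Z(\bar u)$ in every coordinate. The totals are equal, and hence $y\in V'$.

If $t<c$, the new stage is flat, by (1) and the inequalities $\sigma(t)<\kappa$ and $w(\kappa)\le t/2$.

*The last claim.* Let $\tau$ be isolated and $\kappa=\sigma(\tau)$. Only $\tau\le t_0\le\tau^+$ needs checking. The assumptions on $X$ give
$$-(k-1)\tau+(m-k+1)g\ \le\ -\delta\ \le\ -(\kappa-1)\tau+(m-\kappa+1)g .$$
By definition, $(\kappa-1)t_0=\delta+(m-\kappa+1)g$. The right inequality therefore gives $t_0\ge\tau$. The left one, together with (2), gives
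$$t_0\le(k-1)\tau+(k-\kappa)g\le k\tau<\tau^+ .\qquad∎$$

**Proof of Lemma 4.** By regularity, $b\ge1$. The first three blocks of $Y$ have $r+b+e=s_\ell-1\le k-1$ coordinates in all. In case (F), we have $s_1=s_r=\kappa$ and $e=0$.

*Step 1: bounds on $g'$.* Suppose that $g\ge0$, and let $Y^\circ$ be $Y$ with $g'$ replaced by $g$. In case (F), $Y^\circ$ is obtained from $X$ by lowering $r$ coordinates. In case (S), the total of $Y^\circ$ is at most $-\tau'+(m-1)g$, while that of $X$ is at least $-(k-1)\tau+(m-k+1)g$. The first of these bounds is smaller than the second, because $\tau'\ge k\tau$ and, by (2), $kg<\tau$. In both cases, the total of $Y^\circ$ is less than $-\delta$, so $g'>g$.

Suppose that $g<0$. Then
$$(m-s_\ell+1)g'=r\tau'+b\tau-eg-\delta\ge\tau'-\delta>0,$$
so $g'\ge(\tau'-\delta)/m>0$. In case (S), this and (2) give $g'>(k-1)\delta/m\ge e|g|$.

In all cases, therefore, $g'>\max\{g,0\}$ and
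$$g'+e\min\{g,0\}>0. \tag{5}$$
Thus $Y$ is a sorted imputation, and conditions (i) and (iii) of Definition 3 hold. Applying (2) to $Y$ gives
$$kg'\le\frac{kL\tau'}{m}\le\frac{L^{14}\tau}{2m}\le\varepsilon\tau,$$
which completes the proof of (3).

*Step 2: no point of $V$ dominates a permutation of $Y$.* Suppose that $x\in V$ does so via a coalition of size $s$. No coordinate of $x$ exceeds $g$. So the members are among the $r+b=s_r-1$ players in the first two blocks of $Y$.

If $s\le r$, the coalition is not effective, since $x$ has depth at most $\tau$. So $r<s<s_r$. A member can receive $-\tau$ in $x$ only if she receives $-\tau'$ in the dominated point, so at most $r$ members do. In case (F), the coalition receives more than $-s\tau\ge-w(s)$. In case (S), it receives more than $-(r+\varepsilon)\tau\ge-w(s)$. It is not effective in either case.

*Step 3: no permutation of $Y$ dominates a point of $V$.* Points of $V$ have depth at most $\tau$, so every member of a dominating coalition would be in the last two blocks of $Y$. If one of them receives $g'$, the coalition has a positive total by (5), and it is not effective. If all of them receive $g$, a permutation of $X$ dominates the same point, contradicting the internal stability of $V$.

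*Step 4: no permutation of $Y$ dominates another.* The members of a dominating coalition would receive less than $g'$ in the dominated point, so their number $s$ is less than $s_\ell$. In the dominating point, none of them receives $-\tau'$. Those who receive $-\tau$ there receive $-\tau'$ in the dominated point, so there are at most $\min\{b,r\}=\ell$ of them.

If $s\le r$, the coalition is not effective, since all members receive at least $-\tau$. Suppose that $r<s<s_\ell$. Every member who does not receive $-\tau$ receives $g'$ or, in case (S), possibly $g$. Both exceed $-\varepsilon\tau/k$. So the coalition receives more than $-(\ell+\varepsilon)\tau\ge-w(s)$, and again it is not effective.

*Step 5: domination of the other imputations.* Those of depth at most $\tau$ are handled by $V$. Let $y$ have depth in $(\tau,\tau']$, and suppose that $V\cup\langle Y\rangle$ does not dominate it. We show that the sorted vector $y$ is at least $Y$ in every coordinate. Since the totals are equal, this gives $y\in\langle Y\rangle$.

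The point $X$ has $r+1=\sigma(\tau)$ coordinates equal to $-\tau$, and they form an effective coalition. Hence
$$y_{(r+1)}\ge-\tau. \tag{6}$$
In $Y$, one coordinate $-\tau$ and $s_1-1$ coordinates $g'$ sum to at most $-(1-\varepsilon)\tau\le-w(s_1)$, by (3) and regularity. Since $y_{(1)}<-\tau$, it follows that
$$y_{(s_1)}\ge g'. \tag{7}$$
In case (F), we have $s_1=r+b+1$, so (6) and (7) finish the proof.

Consider case (S). Suppose first that $y_{(r)}\ge-\tau$, which forces $r\ge2$. By (7) and $s_1\le k$, the total of $y$ is at least
$$-(r-1)\tau'-(k-r)\tau+(m-k+1)g' .$$
The total of $Y$ is at most $-r\tau'+(m-r)g'$. The first bound exceeds the second by
$$\tau'-(k-r)\tau-(k-1-r)g'\ \ge\ k\tau-(k-2)\tau-\varepsilon\tau\ >\ 0,$$
which is impossible. Hence $y_{(r)}<-\tau$.

We now use two more coalitions, both effective by (3) and regularity.

- In $X$, take $r$ coordinates $-\tau$ and $s_r-r$ coordinates $g$. They sum to at most $-(r-\varepsilon)\tau\le-w(s_r)$. So $y_{(s_r)}\ge g$.
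- In $Y$, take $\ell$ coordinates $-\tau$ and $s_\ell-\ell$ coordinates $g'$. They sum to at most $-(\ell-\varepsilon)\tau\le-w(s_\ell)$. Since $\ell\le r$, we get $y_{(s_\ell)}\ge g'$.

The four blocks of $Y$ start at positions $1$, $r+1$, $s_r$, and $s_\ell$. The depth bound, (6), and the last two inequalities give the required bound on each block. ∎

**Proof of Lemma 6.** Player 1 receives the same payoff throughout $\{-a\}\times W$. She therefore belongs to no coalition via which one of its points dominates another, and internal stability follows from that of $W$.

Let $y=(y_1,z)$ be an imputation outside $\{-a\}\times W$. If $y_1=-a$, then $z$ is an imputation of $\Gamma(m-1,\delta')$ outside $W$, so $W$ dominates it.

If $y_1>-a$, the total of $z$ is less than $-\delta'$. Raise all coordinates of $z$ by the same positive amount to obtain an imputation $z'$ of $\Gamma(m-1,\delta')$. If $z'\notin W$, a point of $W$ that dominates $z'$ also dominates $z$. If $z'\in W$, its $k$ lowest coordinates sum to at most $0=-w(k)$, so $z'$ itself dominates $z$. In each case, the corresponding point of $\{-a\}\times W$ dominates $y$ via the same coalition. ∎
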